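# Rates of concentration for the self-overlap in vector spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** H.-B. Chen proved that in convex vector spin glasses with self-overlap correction the self-overlap converges, concentrates, and fixes the endpoint of the paths in the Parisi formula. We prove finite-size versions of all three statements, at every temperature and uniformly in the spin distribution and the external field. Up to logarithms, the free energy error is $N^{-1/2}$ for nondegenerate convex models and $N^{-1/3}$ for all convex models, and the same bounds hold for the mean-square error of the self-overlap. The best previous free energy rate for vector spins was $N^{-1/4}$, for finitely many spin values. For strongly log-concave spins and fully convex interactions we obtain the optimal variance $O(1/N)$, with a constant independent of the interaction. Finally, we show that convexity is necessary.

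## 1. Introduction

### 1.1 Setting

We use the setting of [C2]. Let $\mathbb B$ be the closed unit ball of $\mathbb R^D$. Let $S^D$ and $S^D_+$ be the symmetric and the positive semidefinite $D\times D$ matrices, ordered by $\preceq$, and put $\mathcal K=\{a\in S^D_+:\operatorname{tr}a\le1\}$. A dot is the entrywise inner product and $|\cdot|$ is its norm.

A configuration $\sigma\in\mathbb B^N$ is a $D\times N$ matrix with columns $\sigma_i$. Its *self-overlap* is $R=\sigma\sigma^\top/N$. The overlap of two configurations is $R_{12}=\sigma^1(\sigma^2)^\top/N$. The Hamiltonian $H_N$ is a centered Gaussian process with covariance $N\xi(R_{12})$, where $\xi:\mathbb R^{D\times D}\to\mathbb R$ satisfies:

- **(H1)** $\xi$ is differentiable and $\nabla\xi$ is locally Lipschitz.
- **(H2)** $\xi\ge0$ on $S^D_+$, $\xi(0)=0$, and $\xi(a)=\xi(a^\top)$.
- **(H3)** If $a\succeq b\succeq0$, then $\xi(a)\ge\xi(b)$ and $\nabla\xi(a)\succeq\nabla\xi(b)$.

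For a finite nonzero measure $P$ on $\mathbb B$, put
$$F_N(P)=\frac1N\mathbb E\log\int e^{H_N(\sigma)-\frac N2\xi(R)}\,dP^{\otimes N}(\sigma),$$
and let $\langle\cdot\rangle$ be the associated Gibbs measure. The model of [C2] with spin law $P_1$ and field $x\in S^D$ is the case $dP=e^{x\cdot\tau\tau^\top}dP_1(\tau)$.

Let $\theta(a)=a\cdot\nabla\xi(a)-\xi(a)$. For a left-continuous increasing path $\pi:[0,1]\to S^D_+$, the Parisi functional is
$$\mathscr P(\pi,P)=\psi(\nabla\xi\circ\pi,P)+\frac12\int_0^1\theta(\pi(s))\,ds,$$
where
$$\psi(q,P)=\mathbb E\log\iint e^{y^q(\alpha)\cdot\tau-\frac12q(1)\cdot\tau\tau^\top}dP(\tau)\,d\mathfrak R(\alpha).$$
Here $\mathfrak R$ is the Ruelle cascade with uniformly distributed overlap $\alpha\wedge\alpha'$, and $y^q$ is a centered $\mathbb R^D$-valued Gaussian process with covariance $q(\alpha\wedge\alpha')$. Set $\mathscr P(P)=\inf_\pi\mathscr P(\pi,P)$.

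### 1.2 Previous results

If $\xi$ is convex on $S^D_+$, the Parisi formula ([C1], [CM, Corollary 8.3]) states that
$$\lim_{N\to\infty}F_N(P)=\mathscr P(P).\tag{1}$$

**Theorem A** (Chen [C2, Theorem 1.1]). *Let $\xi$ be convex on $S^D_+$. Then $z_P=\nabla_x\mathscr P(e^{x\cdot\tau\tau^\top}P)|_{x=0}$ exists, and*
$$\mathbb E\langle R\rangle\to z_P,\qquad \mathbb E\big\langle|R-\mathbb E\langle R\rangle|\big\rangle\to0,\qquad F_N(P)\to\inf_{\pi(1)=z_P}\mathscr P(\pi,P).$$

Manai and Warzel [MW] proved an analogue for quantum spin glasses. Chen and Issa [CI] proved a quenched large deviation principle for bounded empirical order parameters. These results are asymptotic.

The best finite-size results that I know concern the free energy.

- Ho [H, Proposition 2.1 and Remark 2.2] proved the rate $N^{-1/4}$ for vector spins when $P$ has finite support, with a constant depending on $P$. He does not assume convexity. Chen, Ho and Issa [CHI] then identified the limit for nonconvex models. For convex $\xi$, Ho's rate and the argument of Section 6.2 below would locate the self-overlap to within $N^{-1/8}$.
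- Aronow and Lopatto [AL] proved the rate $N^{-1/2}$ for the zero-field Ising Sherrington–Kirkpatrick model, and $N^{-2/3}$ at low temperature. In that model the self-overlap is constant. We do not improve their bounds for it.

### 1.3 New results

Call $\xi$ **nondegenerate** if $a\mapsto\xi(a)-(B\cdot a)^2$ is convex on $S^D_+$ for some positive definite $B$. Every $\xi$ that is strongly convex on $S^D_+$ is nondegenerate. Examples are the Potts and Ghatak–Sherrington models and all scalar mixed $p$-spin models with a 2-spin term. Put
$$\varepsilon_N=\begin{cases}N^{-1/2}\log N&\text{if $\xi$ is nondegenerate},\\ N^{-1/3}(\log N)^{2/3}&\text{otherwise.}\end{cases}$$

**Theorem 1.** *Let $\xi$ be convex on $S^D_+$. There is $C=C(D,\xi)$ such that the following hold for every finite nonzero measure $P$ on $\mathbb B$ and every $N\ge2$.*

1. *$|\mathbb E\langle R\rangle-z_P|\le C\sqrt{\varepsilon_N}$.*
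2. *$\mathbb E\langle|R-z_P|^2\rangle\le C\varepsilon_N$. Moreover, for each $u\ge C\sqrt{\varepsilon_N}$, with probability at least $1-Ce^{-Nu^4/C}$,*
$$\big\langle\mathbf 1\{|R-z_P|\ge u\}\big\rangle\le Ce^{-Nu^2/C}.$$
3. *$\big|F_N(P)-\inf_{\pi(1)=z_P}\mathscr P(\pi,P)\big|\le C\varepsilon_N$.*

*For every Borel $f:\mathbb B\to[-1,1]$, parts 1 and 2 also hold with $R$ replaced by $N^{-1}\sum_if(\sigma_i)$ and $z_P$ replaced by $\frac d{ds}\mathscr P(e^{sf}P)|_{s=0}$.*

The hypotheses are exactly those of Theorem A. The constant depends neither on $P_1$ nor on $x$. The free energy rate carries over to the model without correction, and so to Panchenko's formula [P2].

**Corollary 2.** *Under the same hypotheses, $F_N^{\rm std}(P)=N^{-1}\mathbb E\log\int e^{H_N}dP^{\otimes N}$ is within $C\varepsilon_N$ of its limit.*

We do not claim that the exponents in Theorem 1 are optimal. For log-concave spins, a different argument gives the optimal order of the fluctuations.

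**Theorem 3.** *Let $\xi$ be convex on the unit ball of $\mathbb R^{D\times D}$. For every $P$ and $N$, the averaged Gibbs measure $\mathbb E\langle\cdot\rangle$ has a density with respect to $P^{\otimes N}$ that is log-concave on $\mathbb B^N$.*

*Suppose also that $dP=e^{-V(\tau)}d\tau$, where $V:\mathbb R^D\to(-\infty,\infty]$ and $V-\frac\gamma2|\cdot|^2$ is convex for some $\gamma>0$. Then*
$$\mathbb E\big\langle|R-\mathbb E\langle R\rangle|^2\big\rangle\le\frac{2(D+1)}{\gamma N},\qquad \mathbb E\big\langle\mathbf 1\{|b\cdot(R-\mathbb E\langle R\rangle)|\ge u\}\big\rangle\le2e^{-\gamma Nu^2/8}$$
*for all $u>0$ and all $b\in S^D$ with $|b|\le1$.*

The order $1/N$ is already attained when $\xi=0$. Our last result is a converse to Theorem 1.

**Proposition 4.** *Suppose $\xi$ is not convex on $S^D_+$. Then there are $\beta,r>0$, a finitely supported $P_1$, and a bounded sequence of fields $x_N$ such that the model with covariance function $\beta^2\xi(r\,\cdot)$ satisfies*
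$$\liminf_{N\to\infty}\mathbb E\big\langle|R-\mathbb E\langle R\rangle|\big\rangle>0.$$
*For $D=2$ and $\xi(a)=a_{11}a_{22}$, one can take $r=1$, $x_N=0$, and $P_1$ uniform on the standard basis.*

### 1.4 Method and credit

Two ideas come from Aronow and Lopatto [AL]. One is to minimize the finite-$N$ Guerra functional at each interpolation time. The other is to apply the Brascamp–Lieb inequality conditionally on the spin configuration. The use of the second idea for vector spins, through permutation symmetry at fixed empirical measure, is due to [H, CHI].

Theorem 1 needs two further ingredients.

- The Hessian bound of [AL] comes from a second-order contact condition for measures on an interval, which does not directly extend to matrix-valued paths. We obtain the bound from the *first-order* condition by a Perron–Frobenius argument (Lemma 7). The auxiliary field this requires can be arbitrarily small, so it costs nothing in the rate.
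- We restrict the system to the permutation orbit of a *random* sample of spins, and bound the resulting permanent by van der Waerden's inequality (Lemma 10). This removes all dependence on $P$.

## 2. Preliminaries

### 2.1 Interpolation and reductions

Let $Y_t$ be a centered Gaussian process whose covariance kernel $K_t$ is bounded and affine in $t$, and let $\mu$ be a finite measure. Gaussian integration by parts gives the standard formula
$$\frac d{dt}\mathbb E\log\int e^{Y_t(\omega)-\frac12K_t(\omega,\omega)}d\mu(\omega)=-\frac12\mathbb E\big\langle\partial_tK_t(\omega^1,\omega^2)\big\rangle_t.\tag{2}$$

Most of the paper proves the following estimate.

**Proposition 5.** *Let $P$ be a finitely supported probability measure on $\mathbb B$. Suppose that $\xi$ is strongly convex on $S^D_+$, and that $\xi(a)-(B\cdot a)^2$ is convex on $S^D_+$, where $B\succeq\sqrt\kappa\,I$ and $0<\kappa\le1$. Then for $N\ge2$,*
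$$|F_N(P)-\mathscr P(P)|\le\frac{C\log N}{\sqrt{\kappa N}}.$$
*The constant depends only on $D$ and on bounds for $\nabla\xi$ and its Lipschitz constant on the unit ball.*

**Proof of Theorem 1(3) from Proposition 5.** By (1) and Theorem A, the infimum in part 3 equals $\mathscr P(P)$. Multiplying $P$ by a constant shifts $F_N$ and $\mathscr P$ equally, so we may take $P$ to be a probability measure.

Push $P$ forward by a map with finite range in $\mathbb B$ that moves points by at most $\delta$. By (2), this changes $F_N$ by at most $C\delta$ for every $N$, and by (1) the same holds for $\mathscr P$. Letting $\delta\to0$, we see that it suffices to treat finitely supported $P$.

For $0<\eta\le1$, replace $\xi$ by $\xi+\eta|\cdot|^2$. This adds the independent term $\sqrt{\eta/N}\sum_{i,l}g_{il}\,\sigma_i\cdot\sigma_l$ to $H_N$, preserves (H1)–(H3), and makes $\xi$ strongly convex. By (2) and (1), it changes each of $F_N$ and $\mathscr P$ by at most $\eta/2$.

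If $\xi$ is nondegenerate, apply Proposition 5 with its matrix $B$ and let $\eta\to0$. In general, take $B=\sqrt{\eta/D}\,I$. The error is then at most $\eta+C\log N/\sqrt{\eta N}$, and we choose $\eta=N^{-1/3}(\log N)^{2/3}$. ∎

From here to the end of Section 6.1 we assume the hypotheses of Proposition 5, and $C$ has the dependence stated there.

### 2.2 Finite cascades

Fix $k\ge1$ and put $\zeta_j=j/(k+1)$. Write $\operatorname{av}_j$ for the average over $j\in\{0,\dots,k\}$. A *chain* is a sequence $0\preceq q_0\preceq\dots\preceq q_k$ in $S^D$. We identify it with the path equal to $q_j$ on $(\zeta_j,\zeta_{j+1}]$. Put $\Delta q_0=q_0$ and $\Delta q_j=q_j-q_{j-1}$. By (H2) and (H3), $\nabla\xi$ maps chains to chains.

Let $(w_\alpha)_{\alpha\in\mathbb N^k}$ be the Ruelle cascade weights with parameters $\zeta_1,\dots,\zeta_k$. Let $Z_0,\dots,Z_k$ be independent $D\times N$ matrices, where $Z_j$ has i.i.d. $\mathcal N(0,\Delta q_j)$ columns. Attach an independent copy of $Z_j$ to each node of depth $j$. Let $y_j(\alpha)$ be the sum of these matrices over depths $0,\dots,j$ along the path to $\alpha$. For Lipschitz $f$, define
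$$\mathcal R_q[f]=\mathbb E\log\sum_\alpha w_\alpha e^{f(y_k(\alpha))},\qquad X_k=f,\qquad X_{j-1}(y)=\zeta_j^{-1}\log\mathbb Ee^{\zeta_jX_j(y+Z_j)}.$$
Let $\mathbf P$ be the law of the walk $y_j=Z_0+\dots+Z_j$, reweighted by
$$\prod_{j=1}^k\exp\Big(\zeta_j\big(X_j(y_j)-X_{j-1}(y_{j-1})\big)\Big).\tag{3}$$

We use the following standard facts [T, §§14.2–14.3], [CM, §4].

- $\mathcal R_q[f]=\mathbb EX_0(Z_0)$.
- Sample $\alpha^1,\alpha^2$ independently with weights proportional to $w_\alpha e^{f(y_k(\alpha))}$, and average over all randomness. Then the depth $\alpha^1\wedge\alpha^2$ of their last common ancestor is uniform on $\{0,\dots,k\}$. Given that it equals $j$, the two walks have law $\mathbf P$, agree up to time $j$, and are conditionally independent afterwards.
- For a chain $q$, $\psi(q,P)$ equals $\mathcal R_q[f]$ with $N=1$ and $f(y)=\log\int e^{y\cdot\tau-q_k\cdot\tau\tau^\top/2}dP(\tau)$.

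If $f$ is a sum of functions of separate columns, so is each $X_j$. In that case $\mathcal R_q$ is additive and the columns are independent under $\mathbf P$.

### 2.3 The interpolating model

Let $\lambda$ be a finitely supported probability measure on $\mathbb B^N$. On its support, write $H_N$ as a linear function of a finite-dimensional standard Gaussian vector $g$. For $t\in[0,1]$ and a chain $q$, put
$$f(g,y)=\log\int\exp\Big(\sqrt tH_N(\sigma)+y\cdot\sigma-\frac{tN}2\xi(R)-\frac N2q_k\cdot R\Big)d\lambda(\sigma)\tag{4}$$
and
$$\Phi_\lambda(t,q)=\frac1N\mathbb E_g\mathcal R_q[f(g,\cdot)].$$
Then $F_N[\lambda]:=\Phi_\lambda(1,0)$ is the free energy with reference measure $\lambda$. It does not depend on $k$.

Each $X_j(g,y)$ is smooth, and is jointly convex by Hölder's inequality. Extend $\mathbf P$ as follows: sample $g$, then the reweighted walk, and then $\sigma$ from the Gibbs measure in (4) at $y=y_k$. Write $\mathbf E_j$ and $\operatorname{Cov}_j$ for conditioning on $(g,y_0,\dots,y_j)$. Define
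$$M_j=\mathbf E_j\sigma,\quad Q_j=\frac{M_jM_j^\top}N,\quad p_j=\mathbf EQ_j,\quad\Sigma_j=\operatorname{Cov}_j(\sigma),\quad\Gamma_j=\nabla_y^2X_j(g,y_j).$$
The last two are operators on $\mathbb R^{D\times N}$. We write $\operatorname{Tr}$ and $\|\cdot\|$ for the trace and Hilbert–Schmidt norm of such operators. A $D\times D$ matrix acts on $\mathbb R^{D\times N}$ by left multiplication.

Since $(M_j)$ is a martingale, $p$ is a chain in $\mathcal K$. Differentiating the recursion for $X_j$ gives $\nabla_yX_j=M_j$, $\Gamma_k=\Sigma_k$, and
$$\Gamma_{j-1}=\mathbf E_{j-1}\Gamma_j+\zeta_j\operatorname{Cov}_{j-1}(M_j).$$
The covariances $\Sigma_j$ obey the same recursion with $1$ in place of $\zeta_j$. Backward induction therefore gives, as in [AL, H],
$$\zeta_j\Sigma_j\preceq\Gamma_j\preceq\Sigma_j,\qquad\operatorname{Tr}\Sigma_j\le N.\tag{5}$$

The Gaussian field of this model has covariance $tN\xi(R_{12})+Nq_{\alpha^1\wedge\alpha^2}\cdot R_{12}$. By (2) and the description of two replicas,
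$$\partial_t\Phi_\lambda=-\tfrac12\mathbb E\langle\xi(R_{12})\rangle,\qquad d_q\Phi_\lambda[\dot q]=-\tfrac12\operatorname{av}_jp_j\cdot\dot q_j.\tag{6}$$
Both derivatives are continuous in $(t,q)$.

Let $\sigma^1,\sigma^2$ be conditionally independent copies of $\sigma$ given $(g,y_0,\dots,y_j)$. Then
$$N(R_{12}-Q_j)=(\sigma^1-M_j)(\sigma^2)^\top+M_j(\sigma^2-M_j)^\top.$$
The two terms are conditionally centered and orthogonal, and each has conditional second moment at most $DN\|\Sigma_j\|$. Taylor's formula at $Q_j$ gives
$$\big|\mathbb E\langle\xi(R_{12})\rangle-\operatorname{av}_j\mathbf E\xi(Q_j)\big|\le\frac CN\operatorname{av}_j\mathbf E\|\Sigma_j\|.\tag{7}$$

## 3. Stability at the minimizer

We keep $N$ fixed and let $k+1$ tend to infinity along multiples of $N!$. In Sections 3, 4 and 6.1, $o(1)$ denotes a quantity that vanishes in this limit, uniformly in $t$, $\lambda$ and the chains involved.

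Let $\iota_j=(j+1)(k+1)^{-2}I$. This chain is $o(1)$ and has positive definite increments. For a chain $\pi$ in $\mathcal K$, put
$$\mathcal G(t,\pi)=\Phi_\lambda\big(t,(1-t)\nabla\xi(\pi)+\iota\big)+\frac{1-t}2\operatorname{av}_j\theta(\pi_j),\qquad G_\lambda(t)=\min_\pi\mathcal G(t,\pi).$$
The minimum exists by compactness.

Fix $t<1$ and a minimizer $\pi$. Set
$$c=1-t,\qquad q=c\nabla\xi(\pi)+\iota,\qquad L=c\kappa N\le N.$$
All objects of Section 2.3 are now evaluated at $(t,q)$.

**Lemma 6.** *We have $p=\pi$.*

**Proof.** For $0<s<1$, the chain $\pi^s=\pi+s(p-\pi)$ lies in $\mathcal K$. Put $d_j=\nabla\xi(\pi_j^s)-\nabla\xi(\pi_j)$, which is $O(s)$. By (H1),
$$\theta(\pi^s_j)-\theta(\pi_j)=\pi_j\cdot d_j+O(s^2).$$
Hence (6) gives, as $s\to0$,
$$0\le\mathcal G(t,\pi^s)-\mathcal G(t,\pi)=-\frac c2\operatorname{av}_j(p_j-\pi_j)\cdot d_j+o(s).$$
By strong convexity, $(p_j-\pi_j)\cdot d_j$ is at least a fixed positive multiple of $s|p_j-\pi_j|^2$. The claim follows. ∎

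**Lemma 7.** *For all but at most $CN$ values of $j$, we have $\mathbf E\|\Gamma_j\|^2\le N^2/L$.*

**Proof.** Since $\operatorname{tr}q_k\le C$, all but $CN$ indices $j\ge1$ satisfy $N\operatorname{tr}\Delta q_j\le1$. Fix such a $j$. Write $\Delta=\Delta q_j$, which is positive definite, and $\Gamma=\Gamma_{j-1}$. We prove the bound for $\Gamma$.

*Step 1: a lower bound on $\Delta p_j$.* Given $g$ and $y_{j-1}=y$, the density of $y_j$ at $y'$ is proportional to
$$\exp\Big(\zeta_jX_j(g,y')-\tfrac12(y'-y)\cdot\Delta^{-1}(y'-y)\Big).$$
This is an exponential family in $y$ with statistic $W=\Delta^{-1}y_j$. So differentiating a conditional mean in $y$ gives a covariance with $W$.

We have $\mathbf E_{j-1}M_j=M_{j-1}$. Integration by parts gives $\mathbf E_{j-1}W=\Delta^{-1}y+\zeta_jM_{j-1}$. Differentiating these two identities in $y$ yields
$$\operatorname{Cov}_{j-1}(M_j,W)=\Gamma,\qquad\operatorname{Cov}_{j-1}(W)=\Delta^{-1}+\zeta_j\Gamma\preceq2\Delta^{-1}.$$
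The last inequality uses $\Gamma\preceq N\,\mathrm{Id}\preceq\Delta^{-1}$. By the matrix Cauchy–Schwarz inequality,
$$\operatorname{Cov}_{j-1}(M_j)\succeq\Gamma\operatorname{Cov}_{j-1}(W)^{-1}\Gamma\succeq\tfrac12\Gamma\Delta\Gamma.$$

Define a linear map $\mathcal A:S^D\to S^D$ by
$$a\cdot\mathcal A(b)=N^{-1}\mathbf E\operatorname{Tr}(a\Gamma b\Gamma).$$
It is self-adjoint. It is positive semidefinite as a quadratic form, because $\operatorname{Tr}(a\Gamma a\Gamma)=\|\Gamma^{1/2}a\Gamma^{1/2}\|^2$. It preserves the cone $S^D_+$, because $\operatorname{Tr}(a\Gamma b\Gamma)\ge0$ for $a,b\succeq0$.

For $a\succeq0$ we have $a\cdot\Delta p_j=N^{-1}\mathbf E\operatorname{Tr}(a\operatorname{Cov}_{j-1}(M_j))\ge\frac12a\cdot\mathcal A(\Delta)$. Thus
$$\Delta p_j\succeq\tfrac12\mathcal A(\Delta).\tag{8}$$

*Step 2: linearizing $\nabla\xi$.* There is a self-adjoint linear map $T$ on $S^D$ that preserves $S^D_+$ and satisfies
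$$T(\Delta p_j)=\nabla\xi(p_j)-\nabla\xi(p_{j-1}),\qquad a\cdot T(a)\ge2(B\cdot a)^2\quad\text{for all }a\in S^D.\tag{9}$$
If $\xi$ is $C^2$, take the average of its Hessian on $S^D$ over the segment $[p_{j-1},p_j]$. This map preserves the cone by (H3). In general, do the same for $a\mapsto\int\xi(a+\delta b)\varphi(b)\,db$, where $\varphi$ is a smooth probability density with compact support in $S^D_+$. The resulting maps are bounded by (H1), and any limit point as $\delta\to0$ works.

*Step 3: Perron–Frobenius.* Lemma 6, (8) and (9) give
$$\Delta=cT(\Delta p_j)+\Delta\iota_j\succeq\tfrac c2T\mathcal A(\Delta).$$
The map $\frac c2T\mathcal A$ preserves order. It therefore maps the set $\{a:-\Delta\preceq a\preceq\Delta\}$ into itself. This set is a bounded neighborhood of $0$ in $S^D$, because $\Delta$ is positive definite. So $\frac c2T\mathcal A$ has spectral radius at most $1$.

The map $T\mathcal A$ has the same spectrum as $\mathcal A^{1/2}T\mathcal A^{1/2}$. By (9), the largest eigenvalue of the latter is at least $2|\mathcal A^{1/2}B|^2$. Hence $c\,B\cdot\mathcal A(B)\le1$. Since $\mathcal A$ preserves the cone and $B\succeq\sqrt\kappa I$,
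$$\frac1c\ge B\cdot\mathcal A(B)\ge\kappa\,I\cdot\mathcal A(I)=\frac\kappa N\mathbf E\|\Gamma\|^2.\qquad∎$$

By (5) and Lemma 7,
$$\frac1N\operatorname{av}_j\mathbf E\|\Sigma_j\|\le\int_0^1\min\Big\{1,\frac1{s\sqrt L}\Big\}ds+o(1)\le\frac{C\log N}{\sqrt L}+o(1).\tag{10}$$

## 4. Overlap concentration on an orbit

For $\boldsymbol\tau=(\tau_1,\dots,\tau_N)\in\mathbb B^N$, let $\lambda_{\boldsymbol\tau}$ be the law of a uniformly random permutation of $\boldsymbol\tau$. The next lemma follows the method of [AL, H, CHI].

We use the Brascamp–Lieb inequality [BL]: if a probability measure has density $e^{-\mathcal V}$ with $\nabla^2\mathcal V$ positive definite, then
$$\operatorname{Var}U\le\mathbf E\big[\nabla U\cdot(\nabla^2\mathcal V)^{-1}\nabla U\big].$$

**Lemma 8.** *In the setting of Section 3, if $\lambda=\lambda_{\boldsymbol\tau}$, then*
$$\operatorname{av}_j\mathbf E|Q_j-p_j|^2\le\frac{C\log N}{\sqrt L}+o(1).$$

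**Proof.** We may assume $L\ge1$. Let $m=\lceil\sqrt L\rceil\le N$. Split $\{0,\dots,k\}$ into consecutive blocks $J_0,\dots,J_{m-1}$ of equal size, so that $\zeta_j\ge i/m$ on $J_i$. Fix a unit vector $v\in\mathbb R^D$, and put
$$r_j=vv^\top(\sigma-M_j),\qquad U_i=\frac1N\operatorname{av}_{j\in J_i}|r_j|^2.$$

Multiply (3) by the Gibbs density of $\sigma$ and collect the coefficients of each $X_j$. This shows that, given $\sigma$, the vector $(g,y_0,\dots,y_k)$ has density $e^{-\mathcal V}$ with
$$\mathcal V=(\text{a positive definite quadratic form})+(\text{an affine function})+\operatorname{av}_jX_j(g,y_j).$$

Take a direction $\omega=(\dot g,\dot y_0,\dots,\dot y_k)$, and put $\omega_j=(\dot g,\dot y_j)$. Since $M_j=\nabla_yX_j$, we have at fixed $\sigma$
$$dU_i[\omega]=-\frac2N\operatorname{av}_{j\in J_i}\nabla^2X_j[(0,r_j),\omega_j].$$
Each $\nabla^2X_j$ is positive semidefinite. Cauchy–Schwarz therefore gives
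$$dU_i[\omega]^2\le\frac{4m}{N^2}\Big(\operatorname{av}_{j\in J_i}r_j\cdot\Gamma_jr_j\Big)\nabla^2\mathcal V[\omega,\omega].$$
By the Brascamp–Lieb inequality,
$$\mathbf E\operatorname{Var}(U_i\mid\sigma)\le\frac{4m}{N^2}\operatorname{av}_{j\in J_i}\mathbf E[r_j\cdot\Gamma_jr_j].$$

Permutations of the sites preserve the joint law of $(H_N,(y_j),\sigma)$ and leave $U_i$ unchanged. They act transitively on the support of $\lambda_{\boldsymbol\tau}$. So $\mathbf E[U_i\mid\sigma]$ is constant, and the left side above equals $\operatorname{Var}U_i$.

By (5),
$$\mathbf E_j[r_j\cdot\Gamma_jr_j]\le\|\Gamma_j\|\|\Sigma_j\|\le\min\{N^2,\|\Gamma_j\|^2/\zeta_j\}.$$
Lemma 7 now gives, for $1\le i\le m-1$,
$$\operatorname{Var}U_i\le\frac{4m^2}{iL}+o(1)\le\frac{16}i+o(1).\tag{11}$$

For $j\in J_{i-1}$, put $\Theta_j=\operatorname{av}_{l\in J_i}\mathbf E_j[v\cdot(Q_l-Q_j)v]$. This lies in $[0,1]$, because $(M_l)$ is a martingale and $Q_l\in\mathcal K$. The self-overlap $R$ is constant on the orbit, so
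$$v\cdot Q_jv=v\cdot Rv-\mathbf E_jU_i-\Theta_j.$$
It follows that $\operatorname{Var}(v\cdot Q_jv)\le2\operatorname{Var}U_i+2\mathbf E\Theta_j$.

The sum $\sum_{i=1}^{m-1}\operatorname{av}_{j\in J_{i-1}}\mathbf E\Theta_j$ telescopes and is at most $1$. On the last block we bound the variance by $1$. With (11), this gives
$$\operatorname{av}_j\operatorname{Var}(v\cdot Q_jv)\le\frac{C(1+\log m)}m+o(1).$$
Polarization in $v$ finishes the proof. ∎

**Proposition 9.** *There is $C$ such that, with $\delta_N=C\log N/\sqrt{\kappa N}$,*
$$G_\lambda(1)\le G_\lambda(0)+\delta_N+o(1)\quad\text{for every }\lambda,$$
$$G_{\lambda_{\boldsymbol\tau}}(1)\ge G_{\lambda_{\boldsymbol\tau}}(0)-\delta_N-o(1)\quad\text{for every }\boldsymbol\tau.$$

**Proof.** By (6), $G_\lambda$ is Lipschitz. At any $t\in(0,1)$ where it is differentiable, its derivative equals $\partial_t\mathcal G(t,\pi)$ at a minimizer $\pi$. By (6) and Lemma 6,
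$$G_\lambda'(t)=-\tfrac12\Big(\mathbb E\langle\xi(R_{12})\rangle-\operatorname{av}_j\xi(p_j)\Big).$$
By (7) and (10), we may replace $\mathbb E\langle\xi(R_{12})\rangle$ by $\operatorname{av}_j\mathbf E\xi(Q_j)$ with error at most $CL^{-1/2}\log N+o(1)$.

Since $Q_j\in\mathcal K$, convexity on $S^D_+$ and Taylor's formula give
$$0\le\mathbf E\xi(Q_j)-\xi(p_j)\le C\,\mathbf E|Q_j-p_j|^2.$$
Use the left inequality for the first claim. Use the right inequality and Lemma 8 for the second. Finally, $\int_0^1L^{-1/2}dt=2(\kappa N)^{-1/2}$. ∎

## 5. The orbit model without interaction

For probability measures on $\mathbb R^D$ with finite first moments, let $\|\mu-\mu'\|_*$ be the supremum of $\int\varphi\,d(\mu-\mu')$ over smooth $\varphi$ whose partial derivatives of orders $1,\dots,D$ are bounded by $1$.

Put $\varpi(y)=(1+|y|^2)^D$. If $\hat\mu$ is the empirical measure of $N$ independent samples from $\mu$, then
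$$\mathbb E\|\hat\mu-\mu\|_*\le C_DN^{-1/2}\Big(\int\varpi^2d\mu\Big)^{1/2}.\tag{12}$$
To see this, normalize $\varphi(0)=0$. Then $\varphi/\varpi$ has norm at most $C_D$ in the Sobolev space $H^D(\mathbb R^D)$, so $\|\hat\mu-\mu\|_*\le C_D\|\varpi(\hat\mu-\mu)\|_{H^{-D}}$. All Dirac masses have the same finite norm in the Hilbert space $H^{-D}$, since $D>D/2$. Computing the second moment of the last norm gives (12).

**Lemma 10.** *Let $\rho$ be a finitely supported probability measure on $\mathbb B$. Let $\boldsymbol\tau\in\mathbb B^N$ have empirical measure $\hat\rho$. For every chain $q$ with $\operatorname{tr}q_k\le A$,*
$$\Phi_{\lambda_{\boldsymbol\tau}}(0,q)\ge\inf_h\Big\{\psi(q,e^h\rho)-\int h\,d\rho\Big\}-C\big(N^{-1/2}+\|\hat\rho-\rho\|_*\big).$$
*Here $h$ ranges over real functions on $\operatorname{supp}\rho$, and $C$ depends only on $D$ and $A$.*

**Proof.** On the left, the self-overlap correction is the constant $-\frac12\int q_k\cdot\tau\tau^\top d\hat\rho$. On the right, absorbing it into $h$ leaves the constant $-\frac12\int q_k\cdot\tau\tau^\top d\rho$. These differ by at most $C\|\hat\rho-\rho\|_*$, so we drop the correction on both sides.

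*Step 1: an entropic transport functional.* Let $\nu$ be a finitely supported probability measure on $\mathbb B$, and let $\chi$ be a probability measure on $\mathbb R^D$ with finite first moment. Put
$$a_{h,\nu}(y)=\log\int e^{y\cdot\tau+h(\tau)}d\nu(\tau),\qquad\mathcal S(\chi,\nu)=\min_h\Big\{\int a_{h,\nu}\,d\chi-\int h\,d\nu\Big\}.$$
The functional is convex in $h$, invariant under adding constants, and coercive modulo constants. So the minimum is attained, and $h$ is a minimizer exactly when
$$h(\tau)=-\log\int e^{y\cdot\tau-a_{h,\nu}(y)}d\chi(y)\qquad\text{for all }\tau\in\operatorname{supp}\nu.\tag{13}$$
The derivatives of $a_{h,\nu}$ are cumulants of probability measures on $\mathbb B$. Thus $a_{h,\nu}$ is 1-Lipschitz, and its derivatives of orders $1,\dots,D$ are bounded by $C_D$. Consequently
$$|\mathcal S(\chi,\nu)-\mathcal S(\chi',\nu)|\le C_D\|\chi-\chi'\|_*.\tag{14}$$
This use of smooth potentials is familiar from the sample complexity of entropic optimal transport [G, MN].

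*Step 2: the permanent.* Let $y\in\mathbb R^{D\times N}$ have columns $y^1,\dots,y^N$ with empirical measure $\hat\chi$. Let $h$ be optimal for $\mathcal S(\hat\chi,\hat\rho)$. By the definition of $a_{h,\hat\rho}$ and by (13), the matrix with entries
$$N^{-1}\exp\big(y^i\cdot\tau_l+h(\tau_l)-a_{h,\hat\rho}(y^i)\big),\qquad 1\le i,l\le N,$$
is doubly stochastic. By van der Waerden's inequality, proved by Egorychev and Falikman [E, F], its permanent is at least $N!/N^N$. Rearranging gives
$$f(y):=\log\int e^{y\cdot\sigma}d\lambda_{\boldsymbol\tau}(\sigma)\ge N\mathcal S(\hat\chi,\hat\rho).\tag{15}$$

*Step 3: a product trial measure.* Let $h_*$ minimize the one-column functional $h\mapsto\mathcal R_q[a_{h,\rho}]-\int h\,d\rho$, which is also coercive modulo constants. Put $a_*=a_{h_*,\rho}$. Let $\chi$ be the law of $y_k$ under the one-column measure $\mathbf P$ with terminal function $a_*$. The first-order condition for $h_*$ is exactly (13) for $(\chi,\rho)$. Hence
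$$\mathcal S(\chi,\rho)=\int a_*d\chi-\int h_*d\rho.\tag{16}$$

Let $f_0(y)=\sum_ia_*(y^i)$. Under the measure $\mathbf P$ associated with $f_0$, the columns of $y_k$ are i.i.d. with law $\chi$. Jensen's inequality gives $\mathcal R_q[f]\ge\mathcal R_q[f_0]+\mathbf E(f-f_0)(y_k)$. With (15) and (16), we obtain
$$\frac1N\mathcal R_q[f]\ge\mathcal R_q[a_*]-\int h_*d\rho+\mathbf E\,\mathcal S(\hat\chi,\hat\rho)-\mathcal S(\chi,\rho).\tag{17}$$

*Step 4: the errors.* In the one-column model each $X_j$ is 1-Lipschitz. A Gaussian shift therefore gives, for $u\in\mathbb R^D$,
$$\mathbf E_{j-1}e^{u\cdot(y_j-y_{j-1})}\le\exp\big(\tfrac12u\cdot\Delta q_ju+|\Delta q_ju|\big).$$
Multiplying over $j$ yields $\int e^{u\cdot y}d\chi\le e^{A(|u|^2/2+|u|)}$. By (12) and (14),
$$\mathbf E\,\mathcal S(\hat\chi,\hat\rho)\ge\mathcal S(\chi,\hat\rho)-CN^{-1/2}.\tag{18}$$

Next let $h$ be optimal for $\mathcal S(\chi,\hat\rho)$, normalized so that $a=a_{h,\hat\rho}$ vanishes at $0$. Extend $h$ to $\mathbb R^D$ by formula (13). Then $\iint e^{y\cdot\tau+h(\tau)-a(y)}d\rho\,d\chi=1$, so Jensen's inequality gives $\int a_{h,\rho}\,d\chi\le\int a\,d\chi$. It follows that
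$$\mathcal S(\chi,\rho)\le\mathcal S(\chi,\hat\rho)+\int h\,d(\hat\rho-\rho).\tag{19}$$

For $|\tau|\le2$, the derivatives of $-h$ are cumulants of a probability measure whose density with respect to $\chi$ is at most $Ce^{3|y|}$. So $h$ and its derivatives up to order $D$ are bounded by $C$ there. Multiplying $h$ by a smooth cutoff equal to $1$ on $\mathbb B$ shows that the integral in (19) is at most $C\|\hat\rho-\rho\|_*$. Combining (17), (18) and (19) proves the lemma. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### 6.1 Proof of Proposition 5

By (6), removing $\iota$ changes $\mathcal G$ by $o(1)$. In particular $G_\lambda(1)=F_N[\lambda]+o(1)$.

**Upper bound.** Take $\lambda=P^{\otimes N}$. Additivity over columns gives $\mathcal G(0,\pi)=\mathscr P(\pi,P)+o(1)$.

By Theorem A, $z_P\in\mathcal K$ and $\mathscr P(P)$ is an infimum over $\mathcal K$-valued paths. Each such path is within $1/(k+1)$ of a chain in $\mathcal K$ in the $L^1$ norm. On these paths $\mathscr P(\cdot,P)$ is Lipschitz for that norm [C2, Lemma 3.4]. Hence $G_\lambda(0)=\mathscr P(P)+o(1)$. Letting $k\to\infty$ in Proposition 9 gives $F_N(P)\le\mathscr P(P)+\delta_N$.

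**Lower bound.** Consider the function $h\mapsto\mathscr P(e^hP)$ on $\mathbb R^{\operatorname{supp}P}$. By (1), it is convex and nondecreasing, and it commutes with adding constants. Any subgradient $\rho$ at $0$ is therefore a probability measure on $\operatorname{supp}P$, and
$$\mathscr P(\pi,e^hP)\ge\mathscr P(P)+\int h\,d\rho\qquad\text{for all }\pi,h.$$

Let $h_0=\log(d\rho/dP)$ on $\operatorname{supp}\rho$, and put $\mathrm{Ent}=\int h_0\,d\rho$. Apply the last inequality to the function equal to $h+h_0$ on $\operatorname{supp}\rho$ and to $-M$ elsewhere, and let $M\to\infty$. By monotone convergence,
$$\mathscr P(\pi,e^h\rho)-\int h\,d\rho\ge\mathscr P(P)+\mathrm{Ent}\qquad\text{for all }\pi,h.\tag{20}$$

Lemma 10 and (20) bound $\mathcal G(0,\pi)$ from below for $\lambda=\lambda_{\boldsymbol\tau}$, uniformly in $\pi$. Apply Proposition 9 and let $k\to\infty$. For every $\boldsymbol\tau$ we obtain
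$$F_N[\lambda_{\boldsymbol\tau}]\ge\mathscr P(P)+\mathrm{Ent}-\delta_N-C\big(N^{-1/2}+\|\hat\rho-\rho\|_*\big).\tag{21}$$

Now sample $\boldsymbol\tau$ from $\rho^{\otimes N}$. As measures,
$$P^{\otimes N}\ge\mathbb E_{\boldsymbol\tau}\big[e^{-\sum_ih_0(\tau_i)}\lambda_{\boldsymbol\tau}\big].$$
Jensen's inequality gives $F_N(P)\ge\mathbb E_{\boldsymbol\tau}F_N[\lambda_{\boldsymbol\tau}]-\mathrm{Ent}$. By (21) and (12), we conclude that $F_N(P)\ge\mathscr P(P)-\delta_N-CN^{-1/2}$. ∎

This completes the proof of Theorem 1(3).

### 6.2 Proof of Theorem 1(1) and (2)

Let $|f|\le1$, and put $\bar f=N^{-1}\sum_if(\sigma_i)$ and $\varphi(s)=\mathscr P(e^{sf}P)$.

By (1), $\varphi$ is convex. For each $\pi$, the second derivative of $s\mapsto\mathscr P(\pi,e^{sf}P)$ is an averaged variance of $f$, so it is at most $1$. Thus $\varphi(s)-s^2/2$ is concave, being an infimum of concave functions. As in [C2], it follows that $\varphi$ is differentiable. With $a=\varphi'(0)\in[-1,1]$,
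$$\varphi(s)\le\varphi(0)+as+s^2/2.$$

Put $Y(s)=N^{-1}\log\langle e^{sN(\bar f-a)}\rangle$, and let $C_0$ be the constant in part 3. Applying part 3 to $P$ and to $e^{sf}P$ gives
$$\mathbb EY(s)\le s^2/2+2C_0\varepsilon_N.$$
Gaussian concentration for the two log-partition functions [P1, Theorem 1.2] gives
$$\mathbb P\big(Y(s)\ge\mathbb EY(s)+r\big)\le4e^{-Nr^2/C}.$$

Let $u\ge4\sqrt{C_0\varepsilon_N}$, and take $s=\pm u$ and $r=u^2/8$. With probability at least $1-8e^{-Nu^4/C}$, both $Y(u)$ and $Y(-u)$ are at most $3u^2/4$. On this event,
$$\langle\mathbf 1\{|\bar f-a|\ge u\}\rangle\le e^{N(Y(u)-u^2)}+e^{N(Y(-u)-u^2)}\le2e^{-Nu^2/4}.$$
Integrating the tail gives $\mathbb E\langle(\bar f-a)^2\rangle\le C\varepsilon_N+CN^{-1/2}\le C'\varepsilon_N$.

For the self-overlap, take $f(\tau)=b\cdot\tau\tau^\top$, with $b$ running over an orthonormal basis of $S^D$. Then $\bar f=b\cdot R$ and $a=b\cdot z_P$. Summing over $b$ proves part 2. Part 1 follows by Cauchy–Schwarz. ∎

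### 6.3 Proof of Corollary 2

For $z\in\mathcal K$, put $dP^z=e^{\nabla\xi(z)\cdot\tau\tau^\top/2}dP$. Convexity and (H1) give
$$0\le\xi(R)-\nabla\xi(z)\cdot R+\theta(z)\le C|R-z|^2.$$
The left inequality shows that $F_N^{\rm std}(P)\ge\sup_{z\in\mathcal K}\{F_N(P^z)-\theta(z)/2\}$.

For the reverse bound, take a $1/N$-net of $\mathcal K$ with at most $N^C$ points. By the right inequality, the standard partition function is at most $e^C$ times the sum, over the net, of $e^{-N\theta(z)/2}$ times the corrected partition function of $P^z$. Gaussian concentration and a union bound give the reverse inequality with error $C\sqrt{\log N/N}$.

Theorem 1(3) is uniform in $z$. So $F_N^{\rm std}(P)$ is within $C\varepsilon_N$ of $\sup_{z\in\mathcal K}\{\mathscr P(P^z)-\theta(z)/2\}$, which is therefore its limit. ∎

## 7. Proof of Theorem 3

Let $Z$ be the partition function. The density of $\mathbb E\langle\cdot\rangle$ with respect to $P^{\otimes N}$ is
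$$d_N(\sigma)=\mathbb E\big[e^{H_N(\sigma)-\frac N2\xi(\sigma\sigma^\top/N)}/Z\big].$$
Because of the self-overlap correction, the numerator is exactly a Cameron–Martin density. Hence $d_N(\sigma)=\mathbb E[1/Z_\sigma]$, where
$$Z_\sigma=\int\exp\Big(H_N(\sigma')+N\xi\Big(\frac{\sigma\sigma'^\top}N\Big)-\frac N2\xi\Big(\frac{\sigma'\sigma'^\top}N\Big)\Big)dP^{\otimes N}(\sigma').$$
This formula makes sense for every $\sigma\in\mathbb B^N$.

First let $P$ have finite support, and write $H_N$ on $(\operatorname{supp}P)^N$ as a linear function of a standard Gaussian vector $g$. For each $\sigma'$, the exponent is jointly convex in $(g,\sigma)$. Therefore $\log Z_\sigma$ is jointly convex, and $e^{-|g|^2/2}/Z_\sigma$ is jointly log-concave. By Prékopa's theorem [Pr], marginals of log-concave functions are log-concave. So $d_N$ is log-concave on $\mathbb B^N$.

For general $P$, use the finitely supported approximations of Section 2.1. The corresponding variables $Z_\sigma$ converge in $L^1$, because $H_N$ is Gaussian with uniformly continuous covariance on $\mathbb B^N$. Their reciprocals are bounded in $L^2$ by Jensen's inequality. So $d_N$ is a pointwise limit of log-concave functions.

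Under the assumption on $V$, it follows that $\mathbb E\langle\cdot\rangle$ is a $\gamma$-strongly log-concave measure on $\mathbb R^{D\times N}$. Such a measure satisfies $\operatorname{Var}U\le\gamma^{-1}\int|\nabla U|^2$. Under it, an $\ell$-Lipschitz function deviates from its mean by $u$ or more with probability at most $2e^{-\gamma u^2/(2\ell^2)}$ [BL, BoL].

The function $U=b\cdot R$ has gradient $2b\sigma/N$, whose norm is at most $2/\sqrt N$ on $\mathbb B^N$. This gives the tail bound. For the variance, sum over an orthonormal basis of $S^D$ and use $\sum_bb^2=\frac{D+1}2I$. ∎

## 8. Proof of Proposition 4

After replacing $\xi$ by $\xi(r\,\cdot)$ for large $r$, there are $z_0,z_1\in\mathcal K$ whose midpoint $z$ satisfies
$$\xi(z)>\bar\xi:=\tfrac12\big(\xi(z_0)+\xi(z_1)\big).$$
By diagonalization, $z_i=\int\tau\tau^\top d\rho_i$ for a probability measure $\rho_i$ on $\mathbb B$ with at most $D+1$ atoms. Let $P_1=(\rho_0+\rho_1)/2$. For $\beta\ge1$, let $F_N(x)$ be the corrected free energy with Hamiltonian $\beta H_N$ and field $x$.

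*Choice of the field.* Let $\mathcal L$ be the linear span of $\{\tau\tau^\top-z:\tau\in\operatorname{supp}P_1\}$. Since $\tau\tau^\top-z$ is centered under $P_1$, the function
$$\Lambda(x)=\log\int e^{x\cdot(\tau\tau^\top-z)}dP_1$$
is coercive on $\mathcal L$. By (2), $|F_N(x)-x\cdot z-\Lambda(x)|\le C\beta^2$. So $F_N(x)-x\cdot z$ has a minimizer $x_N$ on $\mathcal L$, bounded uniformly in $N$. Its gradient $\mathbb E\langle R\rangle-z$ lies in $\mathcal L$. Hence $\mathbb E\langle R\rangle=z$ at $x_N$.

*Failure of concentration.* Apply the Gibbs variational principle with the trial measures $\rho_0^{\otimes N}$ and $\rho_1^{\otimes N}$, and average the two bounds. Since $d\rho_i/dP_1\le2$, this gives, as $N\to\infty$,
$$F_N(x_N)\ge x_N\cdot z-\tfrac{\beta^2}2\bar\xi-\log2-o(1).$$
Now evaluate the same principle at the Gibbs measure. Drop the relative entropy, and use $\mathbb E\max H_N\le CN$ on $(\operatorname{supp}P_1)^N$. This gives
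$$F_N(x_N)\le C\beta+x_N\cdot z-\tfrac{\beta^2}2\mathbb E\langle\xi(R)\rangle.$$
Therefore $\limsup_N\mathbb E\langle\xi(R)\rangle\le\bar\xi+C/\beta$, which is less than $\xi(z)$ for large $\beta$. Since $\xi$ is Lipschitz on $\mathcal K$, it follows that $\liminf_N\mathbb E\langle|R-z|\rangle>0$.

For $\xi(a)=a_{11}a_{22}$, take $\rho_0=\delta_{e_1}$ and $\rho_1=\delta_{e_2}$. The symmetry exchanging the two coordinates gives $\mathbb E\langle R\rangle=I/2=z$ at zero field, so we may take $x_N=0$. ∎
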